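\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Optimal double-well potentials in a surface-electrode trap for a nanofriction model emulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest radial double well that an axially uniform surface-electrode trap can produce. For a given ion height, well separation and RF amplitude, we derive the exact maximum of the secular frequency over all electrode layouts. For separations up to the ion height we also derive the exact maximum of the barrier between the wells. We then give one fixed layout whose separation is tuned from zero to 1.1 ion heights while the secular frequency stays within 1.3\% of the maximum. Up to half an ion height its barrier is within 4\% of the maximum. At the operating point of the nanofriction trap of Tanaka \textit{et al}, with both traps treated in the gapless-plane model, it has about 1.5 times the secular frequency, more than twice the barrier, and a tenth of the sensitivity to RF amplitude errors. It also improves on two later, numerically optimized designs. At the same drive and a barrier of at least 0.9~meV, it tunes the corrugation parameter of two long ion strings from 0.007 to 2.3, where no planar layout can exceed 2.4. All results are analytic.
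\end{abstract}

\maketitle

\section{Introduction}

Laser-cooled ions allow friction to be followed one atom at a time. An ion string in a periodic potential realizes the Frenkel--Kontorova (FK) model~\cite{Mata07,Benassi11}, and the onset of pinning has been observed with an optical lattice~\cite{Bylinskii16} and between the rows of a zigzag crystal~\cite{Kiethe17}. To control two rows independently, each needs its own RF nodal line. The lines must be close for the rows to interact, yet far from the electrodes to limit heating. These two demands together make the confinement weak and the barrier between the rows low.

Tanaka \textit{et al} produced such a double well with three RF rails and tuned it through the amplitude on the center rail~\cite{Tanaka14,Tanaka21}. For a separation of 30~$\mu$m they estimated a barrier of 0.9~meV, and they found a corrugation parameter adjustable from 0.57 to 1.65~\cite{Tanaka21}. Holz \textit{et al} optimized the widths of three rails numerically~\cite{Holz20}. Valentini \textit{et al} entangled ions across a radial double well and demonstrated RF control of the separation~\cite{Valentini25}. Because this control places severe demands on the RF amplitudes, Pfeifer \textit{et al} recently replaced it by transport along shaped rails~\cite{Pfeifer26}. Each of these designs was chosen within a family with a few parameters.

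Optimality over all layouts has been studied in other settings. Wesenberg obtained the strongest single multipole guide by conformal mapping~\cite{Wesenberg08}. Schmied \textit{et al} maximized the curvature at fixed lattice sites numerically by linear programming~\cite{Schmied09}. Neither work gives the largest barrier between two wells, or shows how much confinement must be given up to make their separation tunable.

Here, we solve the double-well problem in closed form and present a tunable layout that nearly attains the optimum throughout its range. The upper bounds come from applying classical theorems of Nehari~\cite{Nehari47} and Heins~\cite{Heins62} to the RF potential. We first describe the layout. We then derive the limits, compare the layout with them and with earlier traps, and evaluate it as a nanofriction emulator. We report no experiment or simulation; our numbers are evaluations of the formulas given below.

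\subsection{Trap Design}

By a \emph{planar trap} we mean one whose conductors lie in $y\le0$ and whose RF potential $\phi(x,y)\cos\Omega t$ is independent of the axial coordinate $z$, with $0\le\phi\le V$. Any number of electrodes and amplitudes is allowed, as are gaps, slots and thick electrodes. Drives of opposite sign are included by adding a constant, $V$ being the full span of the amplitudes. Our upper bounds hold for this whole class. Specific layouts are evaluated in the usual gapless-plane model~\cite{Wesenberg08,House08}.

Let $\zeta=x+iy$ and $\phi=\mathrm{Im}\,W(\zeta)$ with $W$ analytic in $y>0$. The field amplitude is $E=|W'|$, and an ion of charge $e$ and mass $m$ sees the pseudopotential $e^2E^2/4m\Omega^2$. At a nodal line $W'=0$. There the gradient $G=|W''|$ sets the secular frequency $\omega=eG/\sqrt2m\Omega$ and the stability parameter $q=2eG/m\Omega^2$. The barrier between two nodes is $e^2E_b^2/4m\Omega^2$, where $E_b$ is the infimum, over paths joining them in $y>0$, of the largest $E$ on the path. Static potentials are not included.

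For nodes at $\zeta_\pm=\pm d/2+ih$ we define
\begin{equation}
\rho^2=h^2+\frac{d^2}{4},\quad u=\frac{d^2}{\rho^2},\quad
G=g\,\frac{Vd}{\pi h^2\rho},\quad E_b=\beta\,\frac{Vd^2}{\pi\rho^3}.
\label{defs}
\end{equation}
The numbers $g$ and $\beta$ measure the quality of a layout. In the derivations we set $\rho=1$ and write $s=d/2$, so that $s^2+h^2=1$ and $u=4s^2$.

A strip $x_1<x<x_2$ at amplitude $V$ contributes $(V/\pi)[(\zeta-x_2)^{-1}-(\zeta-x_1)^{-1}]$ to $W'$. Let $L_K$ be the three-rail layout with amplitude $V$ on $|x|<a$ and on $1<|x|<1/a$, where $a+1/a=K$. Summing the strips gives
\begin{equation}
W'=\frac{2V}{\pi}(1-\zeta^{-2})f_K(w),\qquad f_K=\frac{K}{w-K^2}-\frac{1}{w-4},
\label{LK}
\end{equation}
with $w=(\zeta+1/\zeta)^2$. The value $w=u\in(0,4)$ corresponds to the two points $\zeta_\pm$. Thus $L_K$ has its nodes there if $u=K(4-K)/(K-1)$, that is, if $K$ equals
\begin{equation}
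K(u)=\frac{4-u+\sqrt{16-4u+u^2}}{2}.
\label{K}
\end{equation}
The layout $L_4$ is the hexapole guide of~\cite{Wesenberg08}, in which the two nodes coincide. The splitting of a hexapole node is also used in beam splitters for guided electrons~\cite{Hammer15}.

Our tunable trap is the superposition $(1-R)L_4+RL_{10/3}$ with $0\le R\le1$. Its electrodes are listed in table~\ref{layout}. The three main rails stay at full amplitude, and only strips at their edges are varied.

\begin{table}[ht]
\caption{The tunable layout, symmetric about $x=0$. Each electrode begins where the previous one ends. The rest of the plane is at RF ground.}
\label{layout}
\centering
\begin{tabular}{llll}
\hline
Electrode & Outer edge & For $\rho=78~\mu$m & RF amplitude\\
\hline
Center rail & $(2-\sqrt3)\rho$ & 20.9~$\mu$m & $V$\\
Inner tuning strip & $\rho/3$ & 26~$\mu$m & $RV$\\
DC electrode & $\rho$ & 78~$\mu$m & 0\\
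Outer rail & $3\rho$ & 234~$\mu$m & $V$\\
Outer tuning strip & $(2+\sqrt3)\rho$ & 291~$\mu$m & $(1-R)V$\\
\hline
\end{tabular}
\end{table}

The field is (\ref{LK}) with $f=(1-R)f_4+Rf_{10/3}$. Define
\begin{equation}
X_K=\frac{(4-u)K}{K^2-u},\qquad Y_K=\frac{X_K^2}{K}.
\end{equation}
The node condition $f(u)=0$ reads $(1-R)X_4+RX_{10/3}=1$, or
\begin{equation}
R=\frac{3u(100-9u)}{2(4-u)(40+3u)}.
\label{R}
\end{equation}
As $R$ rises from 0 to 1, $u$ rises from 0 to $20/21$. The nodes move along the circle $|\zeta|=\rho$, and $d/h$ runs from 0 to $\sqrt5/2\simeq1.12$. The numerator of $f$ is quadratic. For $0<R<1$ its second zero $w_2$ lies between the poles $100/9$ and $16$, whose residues are both positive. This zero corresponds to real $\zeta$, so there is no further node above the chip.

At the nodes, $|1-\zeta^{-2}|=2h$, $|dw/d\zeta|=4dh$ and $4-u=4h^2$. Differentiating (\ref{LK}) therefore gives $g=(4-u)^2|f'(u)|$. For $L_{K(u)}$ this equals
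\begin{equation}
\gamma(u)=1-\frac{1}{K(u)},
\label{gamma}
\end{equation}
and for the tunable trap it is
\begin{equation}
g=1-(1-R)Y_4-RY_{10/3}.
\label{gtune}
\end{equation}

\subsection{Fabrication Requirements}

The layout needs three in-phase RF amplitudes, whereas the traps of~\cite{Tanaka21,Holz20} need two. Its ion height falls by 3\% at $d=\rho/2$ and by 13\% at the largest separation. For $\rho=78~\mu$m the inner tuning strip is 5~$\mu$m wide, so the gapless model requires gaps well below the 4~$\mu$m of~\cite{Tanaka21}.

Wider strips cost little at small separations. Replacing $10/3$ by $5/2$ makes the inner strip 18~$\mu$m wide. At $d=30~\mu$m, (\ref{gtune}) then gives $g=0.729$ instead of $0.739$. If tuning is not required, $L_{K(u)}$ needs one amplitude and no narrow strip.

\section{Ion Trapping}

\subsection{Limit on the RF field}

Let $\zeta_1,\dots,\zeta_N$ be distinct points in $y>0$. Heins proved that any $N$ points of the unit disk are exactly the critical points in the disk of some Blaschke product of degree $N+1$ (\cite{Heins62}, theorem 29.1; see also~\cite{Kraus11}). Equivalently, there is a real rational function $F$ of degree $N+1$ that maps the upper half-plane onto itself and whose derivative vanishes there only at the $\zeta_j$, with simple zeros. Put $\lambda=|F'|/\mathrm{Im}\,F$.

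\emph{Every planar trap with nodes at the $\zeta_j$ satisfies}
\begin{equation}
E(\zeta)\le\frac{V}{\pi}\,\lambda(\zeta)\,\sin\frac{\pi\phi(\zeta)}{V}.
\label{envelope}
\end{equation}

To see this, take $\phi$ nonconstant. Then $\Phi=\exp(\pi W/V)$ maps the half-plane into itself, $\Phi'(\zeta_j)=0$, and
\[
\lambda_\Phi\equiv\frac{|\Phi'|}{\mathrm{Im}\,\Phi}=\frac{\pi E}{V\sin(\pi\phi/V)}.
\]
The inequality $\lambda_\Phi\le\lambda$ is Nehari's form of the Schwarz lemma~\cite{Nehari47,Kraus11}. We recall its standard proof because we need the case of equality. The function $v=\ln(\lambda_\Phi/\lambda)$ is smooth except at isolated points where it tends to $-\infty$, and it obeys $\nabla^2v=\lambda^2(e^{2v}-1)$. The Schwarz--Pick lemma gives $y\lambda_\Phi\le1$, while $y\lambda\to1$ at the boundary, including infinity. Since $v$ is subharmonic wherever it is positive, $v\le0$. Suppose that $v=0$ at one point, which may be a node. Then $\nabla^2v\ge2\lambda^2v$ and the strong maximum principle give $v\equiv0$. Hence $\Phi=T\circ F$, where $T$ is a M\"obius automorphism of the half-plane.

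Conversely, $\phi=(V/\pi)\arg(T\circ F)$ gives equality in (\ref{envelope}) everywhere. On the plane it equals $V$ on the $N+1$ intervals of the extended real line where $T\circ F<0$, and zero elsewhere. It therefore describes $N+1$ rails driven by one source.

For the double well, let $k=K(u)-1$. Then $1<k<3$ and $k-3/k=2-u$. We can take
\begin{equation}
F=\frac{\zeta(k-\zeta^2)}{1-k\zeta^2},\qquad F'=\frac{k\zeta^2(w-u)}{(1-k\zeta^2)^2}.
\label{F}
\end{equation}
Write $\zeta=re^{i\alpha}$, $\sigma=(r-1/r)/2$ and $S=\sin^2\alpha$. Direct expansion gives
\begin{eqnarray}
\mathrm{Im}\,F=\frac{4kr^2y\,(\sigma^2+h^2+S/k)}{|1-k\zeta^2|^2}>0,\nonumber\\
|w-u|^2=16P,\qquad P=(\sigma^2+h^2-S)^2+4\sigma^2s^2S.\nonumber
\end{eqnarray}
Thus $F$ has the required properties, and
\begin{equation}
\lambda=\frac{\sqrt{P}}{r\sqrt S\,(\sigma^2+h^2+S/k)}.
\label{lambda}
\end{equation}

\subsection{Secular frequency}

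\emph{Every planar trap with nodes at $\zeta_\pm$ has $g\le\gamma(u)$ at each node, that is,}
\begin{equation}
\omega\le\frac{eV}{\sqrt2\,\pi m\Omega h^2}\,\frac{d}{\rho}\,\gamma(u).
\label{omegamax}
\end{equation}
\emph{Equality at both nodes holds only for the potential of $L_{K(u)}$, up to $\phi\to V-\phi$.}

At a node $\sigma=0$ and $S=h^2$, and nearby $\sqrt P\simeq dh|\zeta-\zeta_\pm|$. Hence $\lambda/|\zeta-\zeta_\pm|\to\gamma d/h^2$, and (\ref{envelope}) gives the bound. By (\ref{gamma}), $L_{K(u)}$ attains it. Equality at both nodes requires $\Phi=T\circ F$ and $\phi(\zeta_\pm)=V/2$. The values $F(\zeta_\pm)$ are distinct, because each is taken twice and $F$ has degree three. So $T$ must send the hyperbolic geodesic through them to the imaginary axis. This fixes $\phi$ up to $\phi\to V-\phi$.

For $d\gg h$ the bound tends to $G=V/\pi h^2$, the single-guide optimum of~\cite{Wesenberg08}. Since the edges of the optimal layout determine $d$, no finite set of fixed electrodes is exactly optimal over an interval of separations. The loss can nevertheless be small.

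\emph{The tunable trap has $g\ge0.987\,\gamma(u)$ over its entire range.}

Fix $u\le20/21$. Since $X_K$ decreases with $K$, we may regard $Y_K$ as a function of $X_K$ for $10/3\le K\le4$. Differentiation gives
\[
\frac{dY}{dX}=\frac{(4-u)(3K^2+u)}{K^4-u^2},\qquad
\frac{d^2Y}{dX^2}=\frac{2K(3K^4+2uK^2+3u^2)}{(K^2+u)^3}.
\]
The second derivative is positive and at most $6/K\le9/5$. At $X=1$ the function equals $1-\gamma$. By (\ref{gtune}) and the node condition, its chord at $X=1$ equals $1-g$. The interval has length
\[
\Delta X=X_{10/3}-X_4=\frac{2(4-u)(40+3u)}{(16-u)(100-9u)}\le\frac15,
\]
because $\Delta X=1/5$ at $u=0$ and its logarithmic derivative is at most $-1/4+3/40+1/15+9/91<0$. The error bound for linear interpolation now gives
\[
\gamma-g\le\frac18\cdot\frac95\cdot\frac1{25}=0.009 .
\]
Since $\gamma\ge0.7$ in this range, the claim follows.

\subsection{Potential barrier}

Put $\mu=h^2+1/k=(k+1)^2/4k$. On the $y$ axis, (\ref{lambda}) becomes
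\begin{equation}
\Lambda(\sigma)=\frac{\sigma^2+s^2}{r(\sigma^2+\mu)},\qquad r=\sigma+\sqrt{1+\sigma^2}.
\end{equation}
Let $\Lambda_*$ be its minimum over $0<r\le\sqrt3$, attained at $r_*$ and $\sigma_*$.

\emph{For $d\le h$, the largest barrier field of any planar trap is exactly $E_b=V\Lambda_*/\pi\rho$.}

In this range $s^2\le1/5$, $k>2.4$ and $\mu>1.2$. We first locate the minimum. For $\sigma<0$ we have $\Lambda(\sigma)>\Lambda(0)$. For $\sigma>0$,
\begin{eqnarray}
\frac{d\ln\Lambda}{d\sigma}&=&\frac{2\sigma(\mu-s^2)}{(\sigma^2+s^2)(\sigma^2+\mu)}-\frac{1}{\sqrt{1+\sigma^2}}\nonumber\\
&\ge&\frac{2}{(\sigma+s^2/\sigma)(1.2+\sigma^2)}-1.\nonumber
\end{eqnarray}
The last denominator is convex in $\sigma$. It is below 1.82 at $\sigma=3s^2/4$, and below 1.42 at $\sigma=1/\sqrt3$, where $r=\sqrt3$. So $\Lambda$ increases between these points, and $0\le\sigma_*\le3s^2/4\le0.15$.

For the upper bound, go radially from $\zeta_+$ to $r=r_*$, follow that circle to the $y$ axis, and continue symmetrically to $\zeta_-$. On the radial part $S=h^2$ and $\sigma/r\le\sigma_*/r_*$. Using $\Lambda_*\ge s^2/(r_*\mu)$ and $\mu/(1+1/k)=(k+1)/4\le1$, we find
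\[
\frac{\lambda}{\Lambda_*}\le\frac{\sigma_*}{s^2}\,\frac{\sqrt{\sigma_*^2+4s^2h^2}}{h^3}
\le\frac34\,\frac{\sqrt{0.0225+0.64}}{0.8^{3/2}}<0.86 .
\]
On the arc, $h^2\le S\le1$, and $\lambda\le\Lambda_*$ is equivalent to
\[
P-(r_*\Lambda_*)^2\,S\,(\sigma_*^2+h^2+S/k)^2\le0 .
\]
This holds at both ends. The second derivative of the left side with respect to $S$ is at least $2-(r_*\Lambda_*)^2(4/k+6/k^2)$, which is positive because $r_*\Lambda_*<0.2$. By convexity the inequality holds on the whole arc. Equation (\ref{envelope}) then gives $E_b\le V\Lambda_*/\pi$ for every planar trap.

The bound is attained by $\phi=(V/\pi)\arg F$. This layout has amplitude $V$ on $x<-\sqrt k$, on $-1/\sqrt k<x<0$ and on $1/\sqrt k<x<\sqrt k$. Its field is
\[
E=\frac{V}{\pi}\,\frac{4kr\sqrt P}{|k-\zeta^2|\,|1-k\zeta^2|},
\]
which equals $V\Lambda/\pi$ on the $y$ axis. On the circle $r=\sqrt3$ we have $\partial P/\partial S\le(10s^2-2)/3\le0$, and the denominator is largest on the axis. So the field on this circle is smallest on the axis. Every path from $\zeta_+$ to $\zeta_-$ meets the circle or the part of the axis inside it. Hence $E_b\ge V\Lambda_*/\pi$, which completes the proof.

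A simpler form of the bound is useful. Let $p=\gamma(1-\gamma)$, so that $\Lambda(0)=up$. Equation (\ref{K}) implies $\gamma=(3-up)/4$. Therefore $p\le3/16+up/8$, or $p\le(3/16)/(1-u/8)$. Also $\Lambda(u/8)\le\Lambda(0)(1+u/16)/(1+u/8)$. Every planar trap with $d\le h$ thus has
\begin{equation}
\beta\le\frac{3}{16}\,\frac{1+u/16}{1-u^2/64}.
\label{betamax}
\end{equation}

\emph{The tunable trap has $\beta\ge3/16$ for $d\le\rho/2$, and $\beta\ge3/32$ over its entire range.} By (\ref{betamax}), its barrier energy for $d\le\rho/2$ exceeds 96\% of the maximum.

To prove this we factor $f$, using $f(0)=-R/20$ and $|1-\zeta^{-2}|=|w-4|^{1/2}/r$:
\begin{eqnarray}
E=E_0\,\frac{|w-u|}{u}\,\frac{H}{r},\qquad E_0=\frac{VR}{5\pi},\nonumber\\
H=\frac{|1-w/w_2|}{|1-w/4|^{1/2}\,|1-w/16|\,|1-0.09w|}.\nonumber
\end{eqnarray}
Here $100/9<w_2\le16$, with $w_2=16$ at $R=1$. Equation (\ref{R}) gives
\begin{equation}
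E_0=\frac{3Vu}{16\pi}\,\frac{1-0.09u}{(1-u/4)(1+0.075u)}\ge\frac{3Vu}{16\pi}\left(1+\frac{u}{14}\right).
\label{E0}
\end{equation}
The variable $w$ maps the quadrant $x,y>0$ conformally onto the plane cut along $(-\infty,0]$ and $[4,\infty)$. The first cut is the image of the $y$ axis. We also have $r^2+r^{-2}=(|w|+|w-4|)/2$.

Let $u\le1/4$. A path from $\zeta_+$ to $\zeta_-$ must meet the circle $|w-u|=2u$ or the segment $-u\le w\le0$. On the circle, $|w|\le3u$ and $|w-c|\le c+u$ for $c\ge4$. Hence $r\le\sqrt2$ and $H>0.87$, so $E>E_0$. On the segment, $w=-4t^2$ with $0\le t\le1/4$, and
\begin{eqnarray}
r/H&\le&(t+\sqrt{1+t^2})\sqrt{1+t^2}\,(1+0.36t^2)\nonumber\\
&\le&(1+t+9t^2/8)(1+0.36t^2)\le1+t+2t^2.\nonumber
\end{eqnarray}
The inequality between arithmetic and geometric means gives $t\le(4/u-2)t^2+u/14$. So $r/H\le(1+4t^2/u)(1+u/14)$, and $E\ge E_0/(1+u/14)$ on the segment. With (\ref{E0}) this proves $\beta\ge3/16$.

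For any $u\le20/21$, the path must meet the circle $|w-u|=u$. There $|w|<2$ and $|w-c|\le c$ for $c\ge4$. Hence $r<1.62$ and $H>0.82$, so $E>E_0/2$ and $\beta\ge3/32$.

\subsection{Comparison with earlier traps}

We now restore physical units. The traps of~\cite{Tanaka21,Holz20} have amplitude $R_cV$ on $|x|<x_1$ and amplitude $V$ on $x_2<|x|<x_3$. Summing the strips gives
\[
W'=\frac{2VA}{\pi}\,\frac{(\zeta^2+\rho^2)^2-d^2\zeta^2}{\prod_j(\zeta^2-x_j^2)},\qquad A=R_cx_1-x_2+x_3,
\]
where
\begin{eqnarray}
A\rho^4=x_1x_2x_3(R_cx_2x_3-x_1x_3+x_1x_2),\nonumber\\
A(2\rho^2-d^2)=x_2(x_1^2+x_3^2)-x_3(x_1^2+x_2^2)-R_cx_1(x_2^2+x_3^2).\nonumber
\end{eqnarray}
It follows that
\begin{equation}
g=\frac{8Ah^3\rho^2}{\prod_j\sqrt{(\rho^2+x_j^2)^2-x_j^2d^2}},\qquad
\beta\le\frac{2A\rho^5}{\prod_j(\rho^2+x_j^2)}.
\label{old}
\end{equation}
For the second relation we follow the arc $|\zeta|=\rho$ between the nodes. On it, $E/E(i\rho)\le(1-4x^2/d^2)(1-x^2/\rho^2)^{-3/2}\le1$ for $u\le8/3$.

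For~\cite{Tanaka21} we place the edges at the midpoints of the 4~$\mu$m gaps, so that $(x_1,x_2,x_3)=(41,71,484)~\mu$m. The wells then split at $R_c\simeq0.83$, where splitting was observed, although the calculation in~\cite{Tanaka21} puts it between 0.85 and 0.88. The treatment of the gaps has a modest effect on $g$. At $R_c=0.9$, omitting them or grounding them changes $g$ from 0.51 to 0.49 or 0.55. For~\cite{Holz20} the edges are $(36.5,138.5,390.5)~\mu$m.

Amplitude errors also matter; an uncertainty of at least 3\% was inferred in~\cite{Tanaka21}. To first order, a change $\delta W'$ moves a node by $|\delta W'|/G$. In the earlier traps, a relative error $\delta$ in $R_c$ gives $|\delta W'|=2VR_cx_1\delta/(\pi|\zeta_+^2-x_1^2|)$. In our layout the inner and outer tuning strips are images of each other under inversion in $|\zeta|=\rho$, so their fields per volt have equal magnitude at the nodes. Their amplitudes add up to $V$. Relative errors of at most $\delta$ in both amplitudes therefore give
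\[
|\delta W'|\le\frac{2V\delta}{\pi}\left|\frac{a_1}{\zeta_+^2-a_1^2}-\frac{a_0}{\zeta_+^2-a_0^2}\right|,
\]
with $a_0=(2-\sqrt3)\rho$ and $a_1=\rho/3$.

\begin{table}[ht]
\caption{Comparison at equal $h$, $d$ and $V$. The secular frequency is proportional to $g$ and the barrier energy to $\beta^2$. The shift is the first-order node displacement for 1\% amplitude errors. The earlier $\beta$ in the last column is converted from the barrier reported in~\cite{Pfeifer26}.}
\label{compare}
\centering
\begin{tabular}{lllll}
\hline
 & Tanaka~\cite{Tanaka21} & Holz~\cite{Holz20} & Holz~\cite{Holz20} & Pfeifer~\cite{Pfeifer26}\\
 & $R_c=0.85$ & $R_c=0.8$ & $R_c=1$ & \\
\hline
$h$ ($\mu$m) & 77.4 & 122.9 & 121.9 & 90\\
$d$ ($\mu$m) & 30.2 & 38.5 & 103.4 & 36\\
\hline
$g$, earlier trap & 0.499 & 0.673 & 0.710 & --\\
$g$, tunable layout & 0.739 & 0.743 & 0.712 & 0.739\\
$g$, maximum & 0.743 & 0.745 & 0.719 & 0.743\\
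\hline
$\beta$, earlier trap & $\le0.128$ & $\le0.172$ & -- & 0.178\\
$\beta$, tunable layout & $\ge0.1875$ & $\ge0.1875$ & -- & $\ge0.1875$\\
$\beta$, maximum & $\le0.190$ & $\le0.189$ & -- & $\le0.190$\\
\hline
Shift, earlier trap ($\mu$m) & 2.8 & 2.5 & -- & --\\
Shift, tunable layout ($\mu$m) & $\le0.28$ & $\le0.54$ & -- & --\\
\hline
\end{tabular}
\end{table}

Table~\ref{compare} collects the results. For $^{40}$Ca$^+$ at 120~V and 27.2~MHz, the first column corresponds to a rise in secular frequency from 1.94 to 2.87~MHz. The barrier rises from at most 1.70~meV to at least 3.66~meV. Our value of 1.70~meV is more favorable to the earlier trap than the 0.9~meV estimated in~\cite{Tanaka21}.

The trap of~\cite{Holz20} is already close to optimal at its default separation. It falls to 90\% of the maximum frequency when the strings are brought together, where our layout retains more than 99\%. Pfeifer \textit{et al} report a barrier of 5.1~meV at 194.5~V and 31.91~MHz~\cite{Pfeifer26}. Our layout gives at least 5.68~meV with the same drive and node positions, although their chip also provides further wells and transport zones.

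\subsection{More than two strings}

The construction extends to $N$ strings at arbitrary positions. Choose $T$ so that $\Phi=T\circ F$ has $\Phi(\zeta_1)=i$ and $\Phi(\infty)=1$. This gives $N+1$ rails of finite width with exactly the prescribed nodes. Let $\varepsilon=\max_{j,l}|\zeta_j-\zeta_l|/|\zeta_j-\bar\zeta_l|$.

\emph{At every node, this layout attains at least the fraction}
\begin{equation}
\mathrm{sech}\left[2(N+1)\,\varepsilon^N\,\mathrm{artanh}\,\varepsilon\right]
\label{many}
\end{equation}
\emph{of the largest secular frequency that any planar trap with these nodes can have there.}

By (\ref{envelope}), the fraction at $\zeta_j$ is at least $\sin\arg\Phi(\zeta_j)$. This is the hyperbolic secant of the hyperbolic distance from $\Phi(\zeta_j)$ to the imaginary axis. That distance is at most $\int\lambda|d\zeta|$ along the geodesic from $\zeta_1$ to $\zeta_j$.

In disk coordinates centered at $\zeta$ and $F(\zeta)$, the function $F$ becomes a Blaschke product $B$ with $|B'(0)|=y\lambda$. The mean of $|B'|$ on the unit circle is $N+1$, so Jensen's formula gives $y\lambda\le(N+1)\prod_l|\zeta-\zeta_l|/|\zeta-\bar\zeta_l|$. Hyperbolic disks are convex, so each factor is at most $\varepsilon$ on the geodesic. Its hyperbolic length is at most $2\,\mathrm{artanh}\,\varepsilon$, and (\ref{many}) follows. For three strings in a horizontal row with spacing $0.3h$, the fraction exceeds 99.8\%.

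\section{Nanofriction emulator}

The FK regime is set by the corrugation parameter $\eta=(\omega_{int}/\omega_0)^2$~\cite{Kiethe17,Tanaka21}. It is the axial curvature that an ion feels from the other string, divided by that from its own string. We evaluate it for two long strings of equal spacing $\ell$, offset by half a period. With $D=d/\ell$, summing the Coulomb curvatures gives
\begin{equation}
\eta(D)=\frac{1}{4C}\sum_{\nu\in\mathbb{Z}+1/2}\frac{2\nu^2-D^2}{(\nu^2+D^2)^{5/2}},\qquad C=\sum_{n\ge1}\frac1{n^3}.
\label{eta}
\end{equation}
This function decreases strictly from $\eta(0)=7$ to zero. Indeed, the sum equals
\[
\int_0^\infty e^{-tD^2}\,\theta_t''(1/2)\,\frac{dt}{\sqrt{\pi t}},\qquad \theta_t(z)=\sum_{n\in\mathbb{Z}}e^{-t(z-n)^2}.
\]
By Poisson summation and the Jacobi triple product, $\theta_t$ is a positive multiple of $\prod_{n\ge1}(1+2Q^{2n-1}\cos2\pi z+Q^{4n-2})$, with $Q=e^{-\pi^2/t}$. Each factor is positive and has a nondegenerate minimum at $z=1/2$, so $\theta_t''(1/2)>0$. At fixed $\ell$, the strongest corrugation is therefore set by the smallest separation at which the barrier is still adequate.

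We use the parameters of~\cite{Tanaka21}: $^{40}$Ca$^+$, a drive of 27.2~MHz and at most 120~V, and a barrier of at least 0.9~meV. This requires $E_b\ge6.60$~kV/m. We take $\ell=62~\mu$m, which gives $\omega_0/2\pi=42$~kHz, and $\eta=0.95$ at $d=30~\mu$m. Both values are close to those found there for 14 ions.

With $\rho=78~\mu$m and $V=120$~V, our bounds on $\beta$ ensure the required barrier for $d\ge21~\mu$m. At larger separations we lower $V$ as needed to keep $q\le0.3$. At $q=0.3$ the gradient is $G=1.81\times10^9$~V/m$^2$, and (\ref{defs}) gives $E_b=(\beta/g)\,Gd\,h^2/\rho^2$. We have $\beta/g\ge1/4$ for $d\le39~\mu$m, $\beta/g\ge1/8$ beyond that, and $h^2/\rho^2\ge16/21$ throughout. Hence $E_b>6.7$~kV/m at these settings as well. The usable range is $21~\mu\mathrm{m}\le d\le76~\mu$m, over which (\ref{eta}) covers
\begin{equation}
0.007\le\eta\le2.3 .
\end{equation}
The repulsion between the strings barely moves them off the nodes. Treating the other string as a line charge, we estimate a displacement of about 30~nm at $d=21~\mu$m.

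The range reported for the finite crystal in~\cite{Tanaka21} is 0.57 to 1.65. That trap can also reach smaller $\eta$ by raising $R_c$, so the gain lies at the strongly corrugated end. By (\ref{old}), its barrier falls below 0.9~meV at $d\simeq25.7~\mu$m, where (\ref{eta}) gives $\eta\simeq1.5$. Our layout reaches 2.3 at the same ion height of 77~$\mu$m. By (\ref{betamax}), every planar trap with $h\ge77~\mu$m and this drive needs $d>20.7~\mu$m. None can therefore exceed $\eta=2.4$ at this ion spacing and barrier.

\section{Conclusions}

We have found the largest secular frequency of a planar radial double well at every separation, and the largest barrier for $d\le h$. A fixed layout with tuning strips at the edges of three rails stays within 1.3\% of the first limit up to $d=1.12h$, and within 4\% of the second up to $d=\rho/2$. In the gapless-plane model it doubles the barrier of the original nanofriction trap, reduces its sensitivity to amplitude errors tenfold, and reaches nearly the strongest corrugation that a planar trap allows. The same method gives near-optimal single-source layouts for any compact bundle of parallel strings.

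The upper bounds hold with gaps and thick electrodes, but the performance of a fabricated chip will depend on its gaps and remains to be measured. Within the pseudopotential approximation, a substantially stronger double well at the same ion height, separation and drive would require electrodes above the plane, RF phases other than $0$ and $\pi$, or an RF potential that varies along the strings.

\begin{thebibliography}{99}
\bibitem{Mata07} Garc\'ia-Mata I, Zhirov O V and Shepelyansky D L 2007 \textit{Eur. Phys. J. D} \textbf{41} 325
\bibitem{Benassi11} Benassi A, Vanossi A and Tosatti E 2011 \textit{Nat. Commun.} \textbf{2} 236
\bibitem{Bylinskii16} Bylinskii A, Gangloff D, Counts I and Vuleti\'c V 2016 \textit{Nat. Mater.} \textbf{15} 717
\bibitem{Kiethe17} Kiethe J, Nigmatullin R, Kalincev D, Schmirander T and Mehlst\"aubler T E 2017 \textit{Nat. Commun.} \textbf{8} 15364
\bibitem{Tanaka14} Tanaka U, Suzuki K, Ibaraki Y and Urabe S 2014 \textit{J. Phys. B} \textbf{47} 035301
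\bibitem{Tanaka21} Tanaka U, Nakamura M, Hayasaka K, Bautista-Salvador A, Ospelkaus C and Mehlst\"aubler T E 2021 Creation of double-well potentials in a surface-electrode trap towards a nanofriction model emulator, arXiv:2101.00459
\bibitem{Holz20} Holz P C \textit{et al} 2020 Two-dimensional linear trap array for quantum information processing, arXiv:2003.08085
\bibitem{Valentini25} Valentini M \textit{et al} 2025 Demonstration of two-dimensional connectivity for a scalable error-corrected ion-trap quantum processor architecture, arXiv:2406.02406
\bibitem{Pfeifer26} Pfeifer M \textit{et al} 2026 Demonstration of transport in an ion trap design for two-dimensional lattices, arXiv:2605.16543
\bibitem{Wesenberg08} Wesenberg J H 2008 \textit{Phys. Rev. A} \textbf{78} 063410
\bibitem{Schmied09} Schmied R, Wesenberg J H and Leibfried D 2009 \textit{Phys. Rev. Lett.} \textbf{102} 233002
\bibitem{Nehari47} Nehari Z 1947 \textit{Duke Math. J.} \textbf{14} 1035
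\bibitem{Heins62} Heins M 1962 \textit{Nagoya Math. J.} \textbf{21} 1
\bibitem{House08} House M G 2008 \textit{Phys. Rev. A} \textbf{78} 033402
\bibitem{Hammer15} Hammer J, Thomas S, Weber P and Hommelhoff P 2015 \textit{Phys. Rev. Lett.} \textbf{114} 254801
\bibitem{Kraus11} Kraus D and Roth O 2011 Critical points, the Gauss curvature equation and Blaschke products, arXiv:1109.4711
\end{thebibliography}

\end{document}
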